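\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

\title[$L^2$-Betti numbers from $2\times 2$ matrices]
{$L^2$-Betti numbers of the lamplighter group from $2\times 2$ matrices}
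\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ara and Claramunt which produces a family
of irrational $\ell^2$-Betti numbers from the lamplighter group algebra
$\Q[\Z_2\wr\Z]$. An operator with the desired kernel is written down as a
norm-convergent series, and clearing denominators turns it into an explicit
$2\times 2$ matrix over the group algebra. The proof realizes
$\sum_k 2^{-P(k)}$ for every integer linear recurrence sequence with
$P(k)\geq k$. The same method shows that $\sqrt2$ is an $\ell^2$-Betti number
arising from the lamplighter group, which answers a question of Grabowski.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and the Atiyah problem for the lamplighter}

Atiyah \cite{Ati} attached $\ell^2$-Betti numbers to a free cocompact action of
a discrete group $G$ on a manifold, and asked whether they can be irrational.
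The problem can be stated in terms of $G$ alone. A square matrix $A$ over $\Q G$
acts on a power of $\ell^2(G)$, and its \emph{$\ell^2$-Betti number}
$b^{(2)}(A)$ is the von Neumann dimension of its kernel. Let $\calC(G,\Q)$ be
the set of these numbers and $\calG(G,\Q)$ the additive group they generate.

\begin{question*}[The Atiyah problem for $G$]
Which real numbers lie in $\calC(G,\Q)$?
\end{question*}

The lamplighter group $\Gamma=\Z_2\wr\Z$ has been a test case since Grigorchuk
and \.Zuk \cite{GZ} found the value $\frac13$ in $\calC(\Gamma,\Q)$; see also
\cite{GLSZ,DiSc}. Irrational values were first obtained for larger groups, by
Austin \cite{Aus} and then in \cite{Gra14,LW,PSZ}. Grabowski
\cite[Theorem 2]{Gra16} found a transcendental value for $\Gamma$ itself.

Ara and Claramunt \cite[Theorem 4.5]{AC} extended this example to a family. Let
$n\geq0$, let $d_1,\dots,d_n\geq2$ be integers, and let $p_0,\dots,p_n$ be
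polynomials of positive degree with non-negative integer coefficients, the
linear coefficient of $p_0$ being non-zero. Put
\begin{equation}\label{eq:AC}
P(k)=p_0(k)+p_1(k)d_1^k+\cdots+p_n(k)d_n^k,
\qquad \alpha=\sum_{k\geq1}2^{-P(k)}.
\end{equation}
Their theorem gives a matrix $A$ over a certain subalgebra
$\calA_{1/2}\subseteq\Q\Gamma$ (see Definition \ref{def:A}) with
$b^{(2)}(A)=q_0+q_1\alpha$, where $q_0,q_1$ are computable non-zero rationals.
It also states that $\alpha\in\calG(\Gamma,\Q)$ if $p_0(0)=0$. The proof
represents $\calA_{1/2}$ in an infinite product of matrix algebras and solves a
linear system on each connected component of a family of labeled graphs. The
matrix has size $3\sum_i\deg p_i+n+5$, and the statement on
$\calG(\Gamma,\Q)$ relies on a result of Ara and Goodearl \cite{AG}.

We prove the following stronger statement directly on $\ell^2(\Gamma)$.

\begin{theorem}[Theorem \ref{thm:main}]
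Let $P(k)\geq k$, for $k\geq1$, be integers with
$\sum_{k\geq1}P(k)x^k\in\Q(x)$, and let $\alpha=\sum_{k\geq1}2^{-P(k)}$. There
is an explicit matrix $A\in M_2(\calA_{1/2})$ with
$$b^{(2)}(A)=\frac38+\frac{\alpha}{16}.$$
In particular $\alpha\in\calG(\Gamma,\Q)$.
\end{theorem}

The sequences \eqref{eq:AC} satisfy the hypothesis, so the theorem of Ara and
Claramunt follows, with no condition on $p_0(0)$ (Corollary \ref{cor:AC}). In
fact $\alpha$ itself lies in $\calC(\Gamma,\Q)$ (Remark \ref{rem:alpha}).

The idea is as follows. To each binary word $10^k10^l1$ corresponds a partial
isometry in $\Q\Gamma$, and these have orthogonal initial spaces and orthogonal
final spaces. The kernel of a weighted sum of them therefore records which
weights vanish. We take the weights $\eps^{k+l}(F(k)-l)$, where
$F(k)=P(k)-k+1$. The factor $\eps^{k+l}$ has no effect on the kernel, but for
small $\eps$ it makes the sum converge in norm, to a rational expression whose
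denominators are invertible bounded operators. It remains only to clear these
denominators.

Several ingredients come from earlier work. Computing with such partial
isometries goes back to Dicks and Schick \cite{DiSc}. Making the kernel detect a
relation between the lengths of two neighboring runs is Grabowski's idea
\cite{Gra16}, and it also underlies \cite{AC}. Trading inverses for a larger
matrix is the classical linearization trick, or Cramer's rule
\cite{Hig,Cohn}, which has been applied to the Atiyah problem by Linnell
\cite{Lin} and Jaikin-Zapirain \cite{Jaik}. Closest to our approach are
\cite{AG,AC2} and \cite[Subsection 4.3]{AC}, where rational series are placed
inside a $*$-regular ring of unbounded operators and their supports yield
elements of $\calG(\Gamma,\Q)$. What we add is the rescaling by $\eps$ and the
explicit $2\times2$ matrix. They remove the need for graphs, rank functions and
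unbounded operators, and they give elements of $\calC(\Gamma,\Q)$ rather than
differences of such elements.

This last point has a further use. Grabowski asked whether
$\sqrt2\in\calC(\Gamma,\Q)$ \cite[after Problem 4]{Gra16}, and Ara and Claramunt
found irrational algebraic numbers in the group $\calG(\Gamma,\Q)$
\cite[Theorem 4.13]{AC}. Theorem \ref{thm:sqrt} answers the question
affirmatively.

Section \ref{sec:prelim} recalls the von Neumann dimension and explains how
denominators are cleared. Section \ref{sec:lamp} contains the kernel
computation, the main theorem and the application to $\sqrt2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Von Neumann dimension}

Let $G$ be a countable group, and let $\Q G$ act on $\ell^2(G)$ by left
multiplication. The bounded operators commuting with the right action of $G$
form the von Neumann algebra $\calN(G)\supseteq\Q G$. Its trace
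$\tr(T)=\langle T\delta_1,\delta_1\rangle$ sends an element of $\Q G$ to its
coefficient at the identity. If $V\subseteq\ell^2(G)^m$ is a closed
right-invariant subspace, the orthogonal projection onto $V$ is a matrix over
$\calN(G)$, and $\dim V$ denotes the sum of the traces of its diagonal entries.

We use two standard facts \cite[Section 1.1]{Luck}: the trace is countably
additive on pairwise orthogonal projections, and $\dim$ is preserved by bounded
$G$-equivariant isomorphisms.

For $A\in M_m(\Q G)$ we have, by definition, $b^{(2)}(A)=\dim\ker A$. Block sums
show that $\calC(G,\Q)$ is closed under addition, and the $1\times1$ zero matrix
shows that it contains $1$.

\subsection{Clearing denominators}

In the next lemma $S$ will be an infinite series, while all four entries of $A$
will lie in the group algebra.

\begin{lemma}\label{lem:clear}
Let $u,v,S,H\in\calN(G)$, with $H$ invertible, and put
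$$A=\begin{pmatrix} vH & u\\ HSH & -H\end{pmatrix}.$$
Then $\dim\ker A=\dim\ker(v+uS)$.
\end{lemma}

\begin{proof}
A pair $(\eta,\zeta)$ lies in $\ker A$ if and only if $\zeta=SH\eta$ and
$(v+uS)H\eta=0$. So $(\eta,\zeta)\mapsto H\eta$ is an isomorphism from $\ker A$
onto $\ker(v+uS)$, with inverse $\xi\mapsto(H^{-1}\xi,S\xi)$.
\end{proof}

\section{Kernels over the lamplighter group algebra}\label{sec:lamp}

The group $\Gamma$ is generated by commuting involutions $a_i$, $i\in\Z$, and an
element $t$ with $ta_it^{-1}=a_{i-1}$. For $b\in\{0,1\}$ put
$$e_i(b)=\tfrac12\bigl(1+(-1)^ba_i\bigr),\qquad e=e_0(0),\qquad f=e_0(1)=1-e.$$
The $e_i(b)$ are commuting projections, with $e_i(0)e_i(1)=0$ and
$te_i(b)=e_{i-1}(b)t$. We say that $e_i(b)$ places the letter $b$ at the site
$i$. Expanding a product of $m$ such projections at distinct sites shows that
its trace is $2^{-m}$.

\begin{definition}[{\cite[Subsection 4.2]{AC}}]\label{def:A}
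The algebra $\calA_{1/2}$ is the unital $*$-subalgebra of $\Q\Gamma$ generated
by $et$ and $te=e_{-1}(0)t$.
\end{definition}

It contains $e=(et)(et)^*$, and hence also $f$ and $fte$.

\subsection{Series indexed by words}

Put $\sigma(0)=et$ and $\sigma(1)=ft$, and extend $\sigma$ multiplicatively to
all finite words in the letters $0,1$. Write $|w|$ for the length of a word $w$.
For $w=w_1\cdots w_m$, moving each $t$ to the right gives
$$\sigma(w)=\chi_w\,t^{m},\qquad\text{where}\quad
\chi_w=e_0(w_1)\,e_{-1}(w_2)\cdots e_{1-m}(w_m).$$

\begin{lemma}\label{lem:words}
Let $z$ be a non-empty word, and let $L$ be a set of words such that none of the
words $wz$, $w\in L$, is a proper prefix or a proper suffix of another. Let
$D=\sum_{w\in L}c_w\sigma(w)$, where the scalars $c_w$ satisfy
$\sum|c_w|<\infty$. Then
$$\dim(\ran\chi_z\cap\ker D)
=2^{-|z|}\Bigl(1-\sum_{w\in L,\;c_w\neq0}2^{-|w|}\Bigr).$$
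\end{lemma}

\begin{proof}
For $w\in L$ we have
$$\sigma(w)\chi_z=\chi_{wz}\,t^{|w|}=t^{|w|}\chi'_w,
\qquad\text{where}\quad\chi'_w=t^{-|w|}\chi_{wz}\,t^{|w|}.$$
The projection $\chi_{wz}$ places the word $wz$ with its first letter at the
site $0$. The projection $\chi'_w\leq\chi_z$ places it with its last letter at
the site $1-|z|$. By hypothesis, two distinct words $wz$ disagree somewhere when
aligned at their first letters, and also when aligned at their last letters.
Hence the $\chi_{wz}$ are pairwise orthogonal, and so are the $\chi'_w$.

For $\xi\in\ran\chi_z$, the vector $\sigma(w)\xi=t^{|w|}\chi'_w\xi$ lies in
$\ran\chi_{wz}$, so
$$\|D\xi\|^2=\sum_{w\in L}|c_w|^2\,\|\chi'_w\xi\|^2.$$
Thus $\ran\chi_z\cap\ker D$ is the range of the projection
$\chi_z-\sum_{c_w\neq0}\chi'_w$. Now take traces, using
$\tr\chi_z=2^{-|z|}$ and $\tr\chi'_w=2^{-|w|-|z|}$.
\end{proof}

\subsection{\texorpdfstring{$\ell^2$}{l2}-Betti numbers from linear recurrences}

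We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $P(k)\geq k$, for $k\geq1$, be integers with
$\sum_{k\geq1}P(k)x^k\in\Q(x)$, and let $\alpha=\sum_{k\geq1}2^{-P(k)}$. Then
the matrix $A\in M_2(\calA_{1/2})$ given by \eqref{eq:A} below satisfies
$$b^{(2)}(A)=\frac38+\frac{\alpha}{16}.$$
In particular $\alpha=16\,b^{(2)}(A)-6\in\calG(\Gamma,\Q)$.
\end{theorem}

\begin{proof}
Put $F(k)=P(k)-k+1$, a positive integer. The three series
$$\phi_1(x)=\sum_{k\geq1}F(k)x^k,\qquad
\phi_2(x)=\sum_{k\geq1}x^k,\qquad
\phi_3(x)=\sum_{k\geq1}kx^k$$
are rational, so we can write $\phi_j=g_j/h$ with $g_j,h\in\Q[x]$ and $h(0)=1$.
Choose a rational number $\eps>0$ smaller than the modulus of every complex zero
of $h$. Define
$$s=\eps\,et,\qquad u=fte,\qquad H=h(s),$$
all of which lie in $\calA_{1/2}$, and
\begin{equation}\label{eq:A}
A=\begin{pmatrix}
eH & u\\
g_1(s)\,u\,g_2(s)-g_2(s)\,u\,g_3(s) & -H
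\end{pmatrix}.
\end{equation}

The Taylor series of $1/h$ and of the $\phi_j$ converge absolutely at $\eps$,
and $\|s\|\leq\eps$. So $H$ is invertible in $\calN(\Gamma)$, and
$H\phi_j(s)=\phi_j(s)H=g_j(s)$. The lower left entry of $A$ is therefore $HSH$,
where
$$S=\phi_1(s)\,u\,\phi_2(s)-\phi_2(s)\,u\,\phi_3(s)
=\sum_{k,l\geq1}(F(k)-l)\,s^k\,u\,s^l.$$
Lemma \ref{lem:clear} gives $b^{(2)}(A)=\dim\ker(e+uS)$. Since $u=fu$, the
operators $e$ and $uS$ have orthogonal ranges, and so
$$\ker(e+uS)=\ran f\cap\ker(uS).$$

For $k\geq1$ we have $us^k=\eps^k\sigma(10^k)$. Hence
$$uS=\sum_{k,l\geq1}\eps^{k+l}(F(k)-l)\,\sigma(10^k10^l),$$
with absolutely summable coefficients. Each word $10^k10^l1$ begins and ends
with $1$ and contains exactly three $1$'s, so none is a proper prefix or suffix
of another. Lemma \ref{lem:words}, applied with the one-letter word $z=1$ and
$\chi_z=f$, yields
\[
b^{(2)}(A)
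=\frac12\Bigl(1-\sum_{\substack{k,l\geq1\\ l\neq F(k)}}2^{-k-l-2}\Bigr)
=\frac12\Bigl(1-\frac14+\frac14\sum_{k\geq1}2^{-k-F(k)}\Bigr)
=\frac38+\frac{\alpha}{16}.\qedhere
\]
\end{proof}

\begin{corollary}[{cf.\ \cite[Theorem 4.5]{AC}}]\label{cor:AC}
Let $P$ and $\alpha$ be as in \eqref{eq:AC}. There is $A\in M_2(\calA_{1/2})$
with $b^{(2)}(A)=q_0+q_1\alpha$, where $q_0=\frac38$ and $q_1=\frac1{16}$, and
$\alpha\in\calG(\Gamma,\Q)$. The number $b^{(2)}(A)$ is irrational if
$\deg p_0\geq2$, and transcendental if $n\geq1$.
\end{corollary}

\begin{proof}
We have $P(k)\geq k$ because the linear coefficient of $p_0$ is at least $1$.
Applying $x\frac{d}{dx}$ repeatedly to a geometric series shows that
$\sum_k k^jd^kx^k$ is rational with denominator $(1-dx)^{j+1}$. So Theorem
\ref{thm:main} applies. Setting $d_0=1$, one can take
$$h(x)=\prod_{i=0}^n(1-d_ix)^{1+\deg p_i},\qquad \eps=\frac1{2\max_i d_i}.$$

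The last sentence is classical. The sequence $P$ is strictly increasing. If
$\deg p_0\geq2$, then $P(k+1)-P(k)\to\infty$, so the binary expansion of
$\alpha$ is not eventually periodic. If $n\geq1$, then
$P(k+1)/P(k)\to\max_id_i\geq2$, so for all large $k$
$$0<\alpha-\sum_{j=1}^k2^{-P(j)}\leq2^{1-P(k+1)}<2^{-\frac32P(k)}.$$
The $k$-th partial sum has denominator $2^{P(k)}$ in lowest terms. By Ridout's
theorem \cite{Rid}, if $\theta\neq0$ is a real algebraic number and $\kappa>1$,
then only finitely many reduced fractions $a/2^m$ satisfy
$0<|\theta-a/2^m|<2^{-\kappa m}$. Hence $\alpha$ is transcendental.
\end{proof}

\begin{example}
For $P(k)=k+2^k$, the exponent appearing in \cite[Theorem 2]{Gra16}, take
$s=\frac14et$, $h=(1-x)^2(1-2x)$, and
$$g_1=x(1-x)(3-4x),\qquad g_2=x(1-x)(1-2x),\qquad g_3=x(1-2x).$$
The matrix \eqref{eq:A} then has $\ell^2$-Betti number
$\frac38+\frac1{16}\sum_{k\geq1}2^{-k-2^k}$.
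\end{example}

\begin{remark}\label{rem:alpha}
The summand $\frac38$ is needed only to keep the entries inside $\calA_{1/2}$.
In the proof of Theorem \ref{thm:main}, take instead $u=ft$ and
$F(k)=P(k+1)-k$, and let all sums over $k$ and $l$ start at $0$. Now
$us^k=\eps^k\sigma(10^k)$ holds for every $k\geq0$, and
$\sum_{k,l\geq0}2^{-k-l-2}=1$. The same steps give $A\in M_2(\Q\Gamma)$ with
$$b^{(2)}(A)=\frac18\sum_{k\geq0}2^{-k-F(k)}=\frac\alpha8.$$
A block sum of eight copies of $A$ shows that $\alpha\in\calC(\Gamma,\Q)$.
\end{remark}

\subsection{An algebraic \texorpdfstring{$\ell^2$}{l2}-Betti number}

We finish with a second application of the two lemmas. As in
\cite[Theorem 4.13]{AC}, the square root comes from counting words in which two
blocks occur equally often.

\begin{theorem}\label{thm:sqrt}
There is $A\in M_2(\Q\Gamma)$ with $b^{(2)}(A)=\sqrt2/32$. Consequently
$\sqrt2\in\calC(\Gamma,\Q)$.
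\end{theorem}

\begin{proof}
Put $y_1=\frac14\sigma(0)$, $y_2=\frac14\sigma(10)$ and $H=1-y_1-y_2$. Then $H$
is invertible, since $\|y_1+y_2\|\leq\frac12$. Let $A$ be the matrix of Lemma
\ref{lem:clear} for
$$S=H^{-1}(y_1-y_2)H^{-1},\qquad u=\sigma(110),\qquad
v=1-\chi_{11}+\sigma(1)\chi_{11}.$$
Its entries lie in $\Q\Gamma$. The ranges of $u$ and of
$\sigma(1)\chi_{11}=\chi_{111}t$ are contained in $\ran\chi_{11}$, so
$$b^{(2)}(A)=\dim\ker(v+uS)=\dim(\ran\chi_{11}\cap\ker D),
\qquad\text{where}\quad D=\sigma(1)+uS.$$

Let $W$ be the set of all concatenations of the blocks $0$ and $10$, including
the empty word. Each $w\in W$ splits into blocks in only one way, say with
$i(w)$ blocks $0$ and $j(w)$ blocks $10$. Expand both factors $H^{-1}$ of $S$ as
geometric series. Each block of $w$ occurs once as the middle factor, so
$$D=\sigma(1)+\sum_{w\in W}\frac{i(w)-j(w)}{4^{\,i(w)+j(w)}}\,\sigma(110w),$$
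with absolutely summable coefficients.

Take $L=\{1\}\cup\{110w: w\in W\}$ and $z=11$. In each of the words $111$ and
$110w11$, the word $11$ occurs exactly twice, at the start and at the end. So
none of them is a proper prefix or suffix of another. Moreover
$$\sum_{w\in L}2^{-|w|}
=\frac12+\frac18\sum_{m\geq0}\Bigl(\frac12+\frac14\Bigr)^m=1.$$
There are $\binom{2m}{m}$ words $w\in W$ with $i(w)=j(w)=m$, each of length
$3m$. Lemma \ref{lem:words} therefore gives
$$b^{(2)}(A)=\frac14\sum_{m\geq0}\binom{2m}{m}2^{-3-3m}
=\frac1{32}\Bigl(1-\frac48\Bigr)^{-1/2}=\frac{\sqrt2}{32}.$$
A block sum of $32$ copies of $A$ has $\ell^2$-Betti number $\sqrt2$.
\end{proof}

Multiplying by an integer does not change the kernel, so the matrix can be taken
over $\Z\Gamma$, which is the setting of the question in \cite{Gra16}.

\end{document}
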